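\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}_d}
\newcommand{\dd}{{\rm d}}
\newcommand{\eqdistr}{\stackrel{d}{=}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Random affine convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z\subset\R^d$ be a random compact convex set with an orthogonally invariant
distribution, such as the convex hull of any number of spherically symmetric random
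points. Let $A$ be a $d\times d$ matrix and $\El=A^\top\B^d$. We prove that for
$1\le k<d$ and $p\ge1$ the $k$-th intrinsic volume satisfies
\[
\E V_k(AZ)^p\le\frac{\E|P_\xi\El|^p}{\kappa_k^p}\,\E V_k(Z)^p,
\]
where $\xi$ is a uniform random $k$-dimensional subspace. The same comparison holds
for a wider class of convex test functions, and in several cases for all of them. It
extends to arbitrary convex sets the distributional identity found by G\"otze, Gusakova
and Zaporozhets for $k$-simplexes. Apart from trivial cases, equality holds only for
sets of dimension at most $k$.

The method also gives the best constant in the comparison of any two moments, of
orders greater than $-1$, of the volume of a random $k$-dimensional projection of a
convex body. For $k=1$ this is the Gaussian moment inequality of Lata\l a and
Oleszkiewicz.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Basic notation}

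Throughout, $d\ge2$ and $k\in\{1,\dots,d-1\}$. Our reference for convex geometry
is~\cite{Sch}. We write $\B^d$ for the unit ball, $\kappa_d$ for its volume, $G_{d,k}$
for the linear Grassmannian, $P_L$ for the orthogonal projection onto $L$, and
$|\cdot|$ for the volume of the appropriate dimension. For $L\in G_{d,k}$, let $K_L$ be
a unit cube in $L$, and let $O_L$ be a $d\times k$ matrix whose columns form an
orthonormal basis of $L$. A matrix $A$ multiplies $k$-dimensional volumes in $L$ by
\[
J(A,L):=\det\big(O_L^\top A^\top AO_L\big)^{1/2}.
\]

The following random objects are independent of each other and of all others:
$\xi$ is uniform on $G_{d,k}$, $U$ is uniform on the orthogonal group $O(d)$, and $G$ and
$G_0$ are $k\times d$ and $k\times k$ matrices with i.i.d.\ standard Gaussian entries. We put
$\|\eta\|_p:=(\E|\eta|^p)^{1/p}$ for $p\ne0$ and $\|\eta\|_0:=\exp\E\log|\eta|$. For $p>-1$ let
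$c_p:=\big\||P_\xi K_L|\big\|_p$, so that
\[
c_p^p=\prod_{i=1}^k
\frac{\Gamma\big(\frac{i+p}2\big)\,\Gamma\big(\frac{d-k+i}2\big)}
{\Gamma\big(\frac i2\big)\,\Gamma\big(\frac{d-k+i+p}2\big)}.
\]
By Kubota's formula, the $k$-th intrinsic volume of a non-empty compact convex set
$K\subset\R^d$ is
\[
V_k(K)=c_1^{-1}\,\E|P_\xi K|.
\]
It is continuous and monotone in $K$, and equals $|K|$ if $\dim K\le k$.

\subsection{Affine images of spherically symmetric convex sets}

A random non-empty compact convex set $Z\subset\R^d$ is \emph{spherically symmetric} if
$QZ\eqdistr Z$ for all $Q\in O(d)$. The basic example is $\conv(X_0,\dots,X_n)$, where the
joint distribution of $X_0,\dots,X_n$ is invariant under the simultaneous action of
$O(d)$. Given a $d\times d$ matrix $A$, put
\[
\El:=A^\top\B^d,\qquad Y:=\frac{|P_\xi\El|}{\kappa_k}=J(A,\xi).
\]
G\"otze, Gusakova and Zaporozhets~\cite[Theorem~1.1]{GGZ} proved that for non-singular
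$A$ and the simplex $Z=\conv(X_0,\dots,X_k)$,
\begin{equation}\label{eq:GGZ}
V_k(AZ)\eqdistr Y\cdot V_k(Z).
\end{equation}
The mean of $Y$ equals $V_k(\El)/V_k(\B^d)$. It was expressed by elliptic integrals
in~\cite{GSZ}, and the intrinsic volumes of $\El$ were recently shown to determine
$\El$ up to congruence~\cite{MTY}. High-dimensional limit theorems for elliptical
random simplexes and other $k$-dimensional random bodies were obtained in~\cite{GHT}.

What remains of~\eqref{eq:GGZ} when there are more than $k+1$ points? Now $V_k(Z)$ is a
sum over many faces, weighted by external angles, and $A$ changes both the faces and the
angles. The two sides of~\eqref{eq:GGZ} still have the same mean, by classical integral
geometry. It is also known that $V_k(AZ)\le V_k(Z)$ if $A$ is a contraction~\cite{PP}.
Our main result says that the left-hand side of~\eqref{eq:GGZ} always fluctuates less
than the right-hand side.

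Let $\Psi$ be the class of continuous functions $\psi:[0,\infty)\to\R$ which are bounded
below, are $C^2$ on $(0,\infty)$, and for which $y\psi''(y)$ is non-negative and
non-decreasing. It contains $y^p$ for $p\ge1$, $y\log y$, and $e^{ty}$ for $t\ge0$.

\begin{theorem}\label{th:main}
For any spherically symmetric $Z$, any $d\times d$ matrix $A$, and any $\psi\in\Psi$,
\begin{equation}\label{eq:main}
\E\psi\big(V_k(AZ)\big)\le\E\psi\Big(\frac{|P_\xi\El|}{\kappa_k}\,V_k(Z)\Big).
\end{equation}
If $\dim Z\le k$ a.s., then~\eqref{eq:GGZ} holds. Conversely, suppose that $A$ is
non-singular, $\El$ is not a ball, $\psi''>0$, and the two sides of~\eqref{eq:main} are
finite and equal. Then $\dim Z\le k$ a.s.
\end{theorem}

Taking $\psi(y)=y^p$ gives a sharp moment bound and a converse of the theorem
of~\cite{GGZ}.

\begin{corollary}\label{cor:points}
Let $X_0,\dots,X_n$ have a spherically symmetric joint distribution. For $p\ge1$,
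\[
\E V_k\big(\conv(AX_0,\dots,AX_n)\big)^p\le
\frac{\E|P_\xi\El|^p}{\kappa_k^p}\,\E V_k\big(\conv(X_0,\dots,X_n)\big)^p.
\]
Suppose that $A$ is non-singular, $\El$ is not a ball, and the last expectation is finite
for some $p>1$. Then~\eqref{eq:GGZ} holds for $Z=\conv(X_0,\dots,X_n)$ if and only if the
points a.s.\ lie in a $k$-dimensional affine subspace.
\end{corollary}

Theorem~\ref{th:main} rests on the following statement about a single set.

\begin{proposition}\label{pr:main}
Let $K$ be a compact convex set with $\dim K\ge k$. For any $A$ and $\psi\in\Psi$,
\begin{equation}\label{eq:fixed}
\E\psi\Big(\frac{V_k(AUK)}{V_k(K)}\Big)\le\E\psi(Y).
\end{equation}
If $A$ is non-singular, $\El$ is not a ball, $\psi''>0$ and $\dim K>k$, then the inequality
is strict.
\end{proposition}

We prove it by regarding the left-hand side as a function of a linear image $CK$ of $K$.
This function turns out to be a subsolution of an elliptic equation in $C$. It tends to the
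right-hand side as $CK$ flattens to dimension $k$, so a maximum principle applies.

The strongest conceivable form of~\eqref{eq:main} is domination in the convex order. A
different argument gives it in the following cases.

\begin{theorem}\label{th:cx}
Assume one of the following:
\begin{enumerate}
\item[(a)] $k=1$;
\item[(b)] $k\ge\rank A-1$;
\item[(c)] the non-zero singular values of $A$ coincide, with at most one exception.
\end{enumerate}
Then~\eqref{eq:main} holds for every continuous convex $\psi:[0,\infty)\to\R$ bounded below.
\end{theorem}

This covers all $A$ and $k$ when $d\le3$. In every dimension it covers orthogonal
projections and ellipsoids of revolution. We expect that no assumption is needed in
Theorem~\ref{th:cx}, but we have not proved this. The first undecided case is $d=4$, $k=2$.
Outside (a)--(c), our result is limited to the class $\Psi$; in particular, it does not
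include moments of order $p<1$.

\subsection{Random points in ellipsoids}

Any non-degenerate centered ellipsoid is $A\B^d$ for a positive definite $A$, which maps
the uniform distribution in $\B^d$ to that in the ellipsoid. Hence
Theorem~\ref{th:main} has the following consequence. For $n=k$ it is an identity
from~\cite{GGZ}.

\begin{corollary}
Let $Z_n(K)$ be the convex hull of $n+1$ independent uniform points in $K$. For any
non-degenerate ellipsoid $\El$, $n\ge k$ and $p>1$,
\[
\E V_k(Z_n(\El))^p\le\frac{\E|P_\xi\El|^p}{\kappa_k^p}\,\E V_k(Z_n(\B^d))^p,
\]
with equality if and only if $n=k$ or $\El$ is a ball.
\end{corollary}

\subsection{Integral geometry inequalities}

Proposition~\ref{pr:main} can be restated for mixed volumes (see
Subsection~\ref{ss:mixed}). For $p=1$ the result is the classical rotation formula, which
is an equality.

\begin{corollary}\label{cor:mixed}
For any compact convex $K$, any non-degenerate ellipsoid $\El$, and $p\ge1$,
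\[
\binom dk^{p}\,\E V\big(UK[k],\El[d-k]\big)^p\le V_k(K)^p\,\E|P_{\xi^\perp}\El|^p.
\]
\end{corollary}

If $A$ is an orthogonal projection of rank $k$, then Theorem~\ref{th:cx} states that
$|P_\xi K|$ is dominated by $V_k(K)\,|P_\xi K_L|$ in the convex order. This compares every
moment of $|P_\xi K|$ with the first one. In fact any two moments can be compared.

\begin{theorem}\label{th:proj}
For any compact convex $K\subset\R^d$ with $\dim K\ge k$ and any $-1<q<p<\infty$,
\begin{equation}\label{eq:proj}
\big\||P_\xi K|\big\|_p\le\frac{c_p}{c_q}\,\big\||P_\xi K|\big\|_q,
\end{equation}
with equality if and only if $\dim K=k$.
\end{theorem}

The range is the largest possible, because $\E|P_\xi K_L|^{-1}=\infty$. For $q=1$ and $p=2$
we get $\binom dk\E|P_\xi K|^2\le V_k(K)^2$. Reverse H\"older inequalities for
$|P_\xi K|$, with bounds depending on parameters of a symmetric body $K$ and on
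unspecified constants, were proved by Paouris, Pivovarov and Valettas~\cite{PPV}.
Formula~\eqref{eq:fp} below turns~\eqref{eq:proj} into a dimension-free statement.

\begin{corollary}\label{cor:gauss}
Under the assumptions of Theorem~\ref{th:proj},
\[
\frac{\big\||GK|\big\|_p}{\big\||GK|\big\|_q}\le\frac{\|\det G_0\|_p}{\|\det G_0\|_q}.
\]
\end{corollary}

For $k=1$, the quantity $|GK|$ is an arbitrary seminorm of a Gaussian vector.
Corollary~\ref{cor:gauss} is then the optimal moment comparison which Lata\l a and
Oleszkiewicz~\cite{LO} deduced from their $S$-inequality. Our proof does not use that
inequality.

\section{Proofs: Part I}

\subsection{Proof of Theorem~\ref{th:main} assuming Proposition~\ref{pr:main}}\label{ss:red}

Since $UZ\eqdistr Z$, we may replace $Z$ by $UZ$ and condition on $Z=K$. If $\dim K\le k$, let
$L\in G_{d,k}$ contain $K-K$. Then $V_k(AUK)=J(A,UL)V_k(K)$ and $UL\eqdistr\xi$, which
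gives~\eqref{eq:GGZ}; this is the argument of~\cite{GGZ}. If $\dim K>k$, apply
Proposition~\ref{pr:main} to the function $y\mapsto\psi(V_k(K)y)$, which belongs to $\Psi$.
Integrating over $K$ gives~\eqref{eq:main} and the statement about equality.

\subsection{Two lemmas on the general linear group}

From now on $\|\cdot\|$ is the Hilbert--Schmidt norm, and $s_1(C)\ge\dots\ge s_d(C)$ are the
singular values of $C$. For a function $F$ on $\GL$ and a $d\times d$ matrix $X$, define
$D_XF$ and the matrix $\nabla F$ by
\[
D_XF(C):=\frac{\dd}{\dd t}\Big|_{t=0}F(e^{tX}C)=\tr\big(X\,\nabla F(C)\big).
\]
Let $E_{ij}$ be the matrix units and let $(S_\alpha)$ be an orthonormal basis of the symmetric
matrices. Put
\[
\Box:=\sum_{i,j}D_{E_{ij}}D_{E_{ji}},\qquad\Delta:=\sum_\alpha D_{S_\alpha}^2 .
\]
These operators commute with right translations, and
\begin{equation}\label{eq:chain}
\Box\,\psi(F)=\psi'(F)\,\Box F+\psi''(F)\tr\big((\nabla F)^2\big).
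\end{equation}
The tensor $\sum E_{ij}\otimes E_{ji}$ is invariant under conjugation. Therefore the left
translate $F_R(C):=F(RC)$ satisfies
\begin{equation}\label{eq:left}
\nabla F_R(C)=R^{-1}\,\nabla F(RC)\,R,\qquad\Box F_R(C)=(\Box F)(RC).
\end{equation}
Call $F$ \emph{invariant} if $F(QC)=F(C)$ for all $Q\in O(d)$. In this case $D_XF=0$ for
skew-symmetric $X$, so $\nabla F$ is symmetric and $\Box F=\Delta F$.

The first lemma is a maximum principle, proved with the usual barrier of Hopf.

\begin{lemma}\label{le:max}
Let $\theta$ be an invariant $C^2$ function on $\GL$ such that
$\Delta\theta\ge-c\|\nabla\theta\|$ for a constant $c$.
\begin{enumerate}
\item[(i)] If $\theta$ is bounded above and $\theta(C)\to0$ as $s_{k+1}(C)/s_k(C)\to0$, then $\theta\le0$.
\item[(ii)] If $\theta\le0$ and $\theta(I)=0$, then $\theta\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariant functions are functions of $C^\top C$, and $\Delta$ is elliptic on the connected
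manifold of positive definite matrices. So (ii) is the strong maximum
principle~\cite[Theorem~3.5]{GT}.

For (i), suppose that $\sigma:=\sup\theta>0$. The function
$\varrho(B):=\|B\|^2+\|B^{-1}\|^2-2d\ge0$ is invariant and has compact sublevel sets. Its gradient
$2BB^\top-2(BB^\top)^{-1}$ vanishes only where $\varrho=0$. Also,
$s_1(B)/s_d(B)\le3$ when $\varrho(B)\le1$. Let $B_0:=\diag(t,\dots,t,1,\dots,1)$, with $k$ entries
$t$. Take $t>1$ so large that $\varrho_0:=\varrho(B_0^{-1})>1$ and that $\theta\le\sigma/2$ whenever
$s_{k+1}/s_k\le3/t$. For sufficiently large $\beta$, the function
$v:=e^{-\beta\varrho}-e^{-\beta(\varrho_0+1)}$ satisfies
\[
\Delta v-c\|\nabla v\|=e^{-\beta\varrho}\big(\beta^2\|\nabla\varrho\|^2-\beta\Delta\varrho
-c\beta\|\nabla\varrho\|\big)>0
\]
on the compact shell $\{1\le\varrho\le\varrho_0+1\}$.

Let $C\in\GL$. By invariance we may assume that $C=\diag(s_1,\dots,s_d)Q$ with $Q\in O(d)$. Then
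$B_0C$ has $s_{k+1}/s_k\le1/t$, and so $\theta(BB_0C)\le\sigma/2$ when $\varrho(B)\le1$. Thus
\[
w(B):=\theta(BB_0C)+\tfrac\sigma2v(B)
\]
is at most $\sigma$ on the boundary of the shell. Wherever $\nabla w=0$ in the shell, we have
$\Delta w\ge\frac\sigma2(\Delta v-c\|\nabla v\|)>0$, so there is no interior maximum. Hence
$w(B_0^{-1})\le\sigma$, that is, $\theta(C)\le\sigma-\frac\sigma2v(B_0^{-1})$. The subtracted term is
positive and does not depend on $C$. This contradicts the definition of $\sigma$.
\end{proof}

The second lemma is the key step. Call a function on $\GL$ \emph{rank-one convex} if it is
convex on every segment in $\GL$ whose direction is a matrix of rank one.

\begin{lemma}\label{le:flip}
Let $g$ be an invariant rank-one convex $C^1$ function, $A\in\GL$, and $R:=AU$. Then for
every linear subspace $W\subset\R^d$,
\[
\E\tr\Big(\big(P_{RW}-RP_WR^{-1}\big)\nabla g(R)\Big)\ge0.
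\]
\end{lemma}

\begin{proof}
Put $N=N(R):=P_{RW}RP_{W^\perp}$. Since $NR^{-1}=P_{RW}-RP_WR^{-1}$, the trace in question is the
derivative of $g(R+tN)$ at $t=0$. Let $Q$ be uniform on the group $O(W)$, extended by the
identity on $W^\perp$, and independent of $U$. Then $RQ\eqdistr R$ and $N(RQ)=N(R)=N(R)Q$. So we
may replace $g$ by $\bar g(C):=\E g(CQ)$. This function is again invariant and rank-one convex,
and it is also invariant under right multiplication by $O(W)$. We show that
$\frac{\dd}{\dd t}|_{t=0}\,\bar g(R+tN)\ge0$ for each fixed $R$.

Choose an orthonormal basis $(w_a)$ of $W$ for which the vectors $Rw_a$ are pairwise
orthogonal, and let $q_a$ be the unit vector along $Rw_a$. Then
\[
N=\sum_aN_a,\qquad N_a:=q_aq_a^\top RP_{W^\perp}.
\]
Each $N_a$ has the form $Rw_ab^\top$ with $b\perp W$, so the line $R+tN_a$ lies in $\GL$. Evaluating
both sides on the basis $(w_{a'})$ and on $W^\perp$ shows that
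\[
R-2N_a=(I-2q_aq_a^\top)\,R\,(I-2w_aw_a^\top).
\]
Therefore the convex function $t\mapsto\bar g(R+tN_a)$ takes the same value at $-2$ and at $0$. Its
derivative at $0$ is thus non-negative. It remains to sum over $a$.
\end{proof}

\subsection{Moments of projections as functions of a matrix}

Fix a compact convex set $K$ with $\dim K\ge k$. For a $k\times d$ matrix $X$ with row space
$L\in G_{d,k}$,
\begin{equation}\label{eq:XK}
|XK|=\det(XX^\top)^{1/2}\,|P_LK|.
\end{equation}
The row space of $G$ is uniform and independent of $GG^\top$. Hence, for $p>-1$, $p\ne0$, and
$C\in\GL$,
\begin{equation}\label{eq:fp}
f_p(C):=\frac{\big\||P_\xi CK|\big\|_p}{c_p}=\frac{\big\||GCK|\big\|_p}{\|\det G_0\|_p}.
\end{equation}
The constant is identified by taking $K=K_L$, for which $f_p(C)=J(C,L)$. The function
$f(C):=f_1(C)=V_k(CK)$ is defined and continuous on all $d\times d$ matrices; for
it,~\eqref{eq:fp} is Tsirelson's formula~\cite{Ts}. Since $K$ contains a $k$-dimensional cube,
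$f_p$ is positive. It is invariant and homogeneous of degree $k$. It is real analytic on $\GL$,
because $|\det C|^kf_p(C)^p$ is a constant multiple of
\[
\int_{\R^{k\times d}}|XK|^p\exp\big(-\tfrac12\tr X(C^\top C)^{-1}X^\top\big)\,\dd X.
\]
Put $T_p:=\nabla\log f_p$ and $T:=T_1$.

We use two classical facts. First, for $a\in\R^k$ and $b\in\R^d$ the volume $|(X+tab^\top)K|$ is a
convex function of $t$, by the theorem of Rogers and Shephard~\cite{RS} on linear
parameter systems. In particular, $|XK|$ is a seminorm of each row of $X$. Second, a
seminorm of a centered Gaussian vector increases stochastically when the covariance matrix
increases (Anderson~\cite{An}). For $p=1$, the inequality $T_p\ge0$ below is the infinitesimal
form of the theorem of Paouris and Pivovarov~\cite{PP}.

\begin{lemma}\label{le:fp}
The functions $f_p$ have the following properties.
\begin{enumerate}
\item[(i)] $0\le T_p\le I$ and $\tr T_p=k$. In particular, $\|T_p\|^2\le k$.
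\item[(ii)] $\Delta\log f_p=\mu+p\,(k-\|T_p\|^2)$, where $\mu$ depends only on $d$ and $k$.
\item[(iii)] $f$ is convex on every line with a rank-one direction, and $\ker T(I)\perp K-K$.
\item[(iv)] Let $\dim K=d$. Then $f_p(C)/(s_1\cdots s_k)(C)$ lies between two positive constants.
Every sequence $(C_n)$ with $s_{k+1}(C_n)/s_k(C_n)\to0$ has a subsequence for which there are
$L,M\in G_{d,k}$ such that, for all $R\in\GL$ and all $p$,
\[
\frac{f_p(RC_n)}{(s_1\cdots s_k)(C_n)}\to J(R,L)\,|P_MK|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace is $k$ by homogeneity. The rows of $GC$ are independent with covariance
$C^\top C$. Applying Anderson's inequality to one row at a time shows that $f_p(C)$ is
non-decreasing in $C^\top C$. So $T_p\ge0$. Next, consider the mixed volume
\[
\Phi_K(y_1,\dots,y_{d-k}):=V\big(K[k],[0,y_1],\dots,[0,y_{d-k}]\big).
\]
It is a seminorm of each $y_j$. It equals a constant times
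$\det(\langle y_i,y_j\rangle)^{1/2}|P_LK|$, where $L$ is the orthogonal complement of the $y_j$.
Moreover, $\Phi_{CK}(y_1,\dots)=|\det C|\,\Phi_K(C^{-1}y_1,\dots)$. Hence $f_p(C)/|\det C|$ is a
constant multiple of the $L^p$ norm of $\Phi_K$ evaluated at independent centered Gaussian vectors
with covariance $(C^\top C)^{-1}$. So it is non-increasing in $C^\top C$, and $T_p\le I$.

(ii) Let $B\in\GL$. Given $G$, the row space of $GBU$ is uniform. By~\eqref{eq:XK}, the ratio
$\E f_p(BUC)^p/f_p(C)^p$ therefore does not depend on $K$ or $C$. Taking $K=K_L$ gives
\begin{equation}\label{eq:mean}
\E f_p(BUC)^p=\E J(B,\xi)^p\cdot f_p(C)^p.
\end{equation}
Put $B=e^{tS_\alpha}$ and note that $f_p(BUC)=f_p(e^{tU^\top S_\alpha U}C)$. Differentiate twice at
$t=0$ and sum over $\alpha$. As $(U^\top S_\alpha U)$ is again an orthonormal basis, we obtain
$\Delta f_p^p=\lambda_pf_p^p$ with $\lambda_p$ independent of $K$. Equivalently,
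$\Delta\log f_p+p\|T_p\|^2=\lambda_p/p$. For $K=K_L$ we have $f_p=J(\cdot,L)$ and $T_p(C)=P_{CL}$. Hence
$\lambda_p/p=\mu+pk$, where $\mu:=\Delta\log J(\cdot,L)$ does not depend on $p$.

(iii) Convexity follows from~\eqref{eq:fp} and the Rogers--Shephard theorem. Let $v$ be a unit
vector with $T(I)v=0$. The function $\varphi(t):=f(I+(t-1)vv^\top)$ is convex and even, and
$\varphi'(1)=0$. So it is constant on $[-1,1]$, and by analyticity on $(0,\infty)$. If $v$ were not
orthogonal to $K-K$, then $K$ would contain a $k$-simplex with an edge not orthogonal to $v$.
This would force $\varphi(t)\to\infty$ as $t\to\infty$.

(iv) Write $C_n=Q_n\diag(s_1,\dots,s_d)\tilde Q_n^\top$ with orthogonal $Q_n,\tilde Q_n$. Let $L_n$ and $M_n$
be spanned by their first $k$ columns, and put $X_n:=GRC_n$. The Cauchy--Binet formula gives
\[
|\det(GRO_{L_n})|\le\frac{\det(X_nX_n^\top)^{1/2}}{s_1\cdots s_k}\le\det(GRR^\top G^\top)^{1/2}.
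\]
The left-hand side is distributed as $J(R,L_n)|\det G_0|$. The volumes of the
$k$-dimensional projections of $K$ lie between two positive constants. With $R=I$ this proves the
first claim, and for any $R$ it shows that the variables $(|X_nK|/s_1\cdots s_k)^p$ are uniformly
integrable. Pass to a subsequence along which $Q_n$ and $\tilde Q_n$ converge, so that $L_n\to L$ and
$M_n\to M$. After division by $s_1\cdots s_k$, all $k\times k$ minors of $X_n\tilde Q_n$ except the first
tend to zero. By~\eqref{eq:XK},
$|X_nK|/s_1\cdots s_k\to|\det(GRO_L)|\,|P_MK|$ a.s. The second claim follows from~\eqref{eq:fp}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}: the inequality}

Let $A$ be non-singular. Put $R:=AU$ and
\[
r(C):=\frac{f(RC)}{f(C)},\qquad\theta(C):=\E\psi(r(C))-\E\psi(Y).
\]
The function $\theta$ is invariant. It is bounded, because monotonicity and homogeneity of $f$ give
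$s_d(A)^k\le r\le s_1(A)^k$. We have to show that $\theta(I)\le0$.

Fix $C$ and write
\[
S:=T(C),\qquad T':=T(RC),\qquad\tilde T:=R^{-1}T'R.
\]
By~\eqref{eq:left} and Lemma~\ref{le:fp}(ii) with $p=1$,
\[
\nabla\log r=\tilde T-S,\qquad\Box\log r=\tr S^2-\tr\tilde T^2 .
\]
Then~\eqref{eq:chain} gives $\Box r=r\big(\tr S^2-\tr\tilde T^2+\tr(\tilde T-S)^2\big)=-2\tr(S\nabla r)$.
Applying~\eqref{eq:chain} once more and averaging over $U$, we get
\begin{equation}\label{eq:pde}
\Delta\theta+2\tr(S\,\nabla\theta)=\E\Big[r^2\psi''(r)\,\tr\big((\tilde T-S)^2\big)\Big].
\end{equation}

The matrix $\tilde T$ is not symmetric, so the trace on the right may be negative. We show that
the expectation is not. Let $t_1\ge\dots\ge t_d$ be the eigenvalues of $S$, and let $W_j$ be spanned by
the first $j$ vectors of a corresponding orthonormal eigenbasis. Then
\[
S=t_dI+\sum_{j<d}(t_j-t_{j+1})P_{W_j},\qquad\text{and we set}\qquad
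\hat S:=t_dI+\sum_{j<d}(t_j-t_{j+1})P_{RW_j}.
\]
The matrix $\hat S$ is symmetric and has the same eigenvalues as $S$. Therefore
\begin{align}
\tr\big((\tilde T-S)^2\big)&=\|T'\|^2-2\tr(RSR^{-1}T')+\|\hat S\|^2\notag\\
&=\|T'-\hat S\|^2+2\sum_{j<d}(t_j-t_{j+1})\tr\Big(\big(P_{RW_j}-RP_{W_j}R^{-1}\big)T'\Big).\label{eq:split}
\end{align}
Let $\chi(y):=y\psi'(y)-\psi(y)$. Since $\chi'(y)=y\psi''(y)$, the assumption $\psi\in\Psi$ means that $\chi$
is non-decreasing and convex. By Lemma~\ref{le:fp}(iii), the invariant function
$g(B):=\chi\big(f(BC)/f(C)\big)$ is rank-one convex. Its gradient is
$\nabla g(R)=r^2\psi''(r)\,T'$. So by Lemma~\ref{le:flip}, every term of the sum in~\eqref{eq:split}
makes a non-negative contribution to~\eqref{eq:pde}. Thus
\begin{equation}\label{eq:sub}
\Delta\theta+2\tr(S\,\nabla\theta)\ge\E\Big[r^2\psi''(r)\,\|T'-\hat S\|^2\Big]\ge0,
\end{equation}
and in particular $\Delta\theta\ge-2\sqrt k\,\|\nabla\theta\|$.

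Suppose first that $\dim K=d$. Along a subsequence as in Lemma~\ref{le:fp}(iv), we have
$r(C_n)\to J(AU,L)$ for every $U$, and the limit is distributed as $Y$. By bounded convergence,
$\theta(C)\to0$ as $s_{k+1}(C)/s_k(C)\to0$. Lemma~\ref{le:max}(i) now gives $\theta\le0$. This
proves~\eqref{eq:fixed} for non-singular $A$ and $d$-dimensional $K$. The general case follows
because both sides of~\eqref{eq:fixed} are continuous in $A$ and $K$.

\subsection{Proof of Proposition~\ref{pr:main}: the case of equality}

Assume that $A$ is non-singular, $\El$ is not a ball, $\psi''>0$, and $\theta(I)=0$. We show that
$\dim K=k$. Inequality~\eqref{eq:fixed} for the sets $CK$ says that $\theta\le0$,
and~\eqref{eq:sub} was derived assuming only $\dim K\ge k$. So $\theta\equiv0$ by
Lemma~\ref{le:max}(ii). By~\eqref{eq:sub} and continuity, $T'=\hat S$ for all $U$ and $C$. In particular,
$T(AC)$ and $T(C)$ have the same eigenvalues for every $C$.

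The matrices $B$ such that $T(BC)$ and $T(C)$ have the same eigenvalues for every $C$ form a closed
subgroup of $\GL$. It contains $O(d)$, the positive scalars, and $A$. Its Lie algebra therefore
contains $I$, $\Omega$ and $A\Omega A^{-1}$ for all skew-symmetric $\Omega$. Since $A^\top A$ is not scalar, some
$A\Omega A^{-1}$ is not skew-symmetric. So the Lie algebra contains a non-zero traceless symmetric
matrix. It contains all such matrices, because $O(d)$ acts irreducibly on them by conjugation. Hence
the subgroup is $\GL$, and the eigenvalues $t_1\ge\dots\ge t_d\ge0$ of $T(C)$ do not depend on $C$.

Choose $M\in G_{d,k}$ with $|P_MK|>0$. As $u\to\infty$, we have
$e^{-ku}f(e^{uP_M})\to f(P_M)=|P_MK|>0$. On the other hand,
\[
\frac{\dd}{\dd u}\log f(e^{uP_M})=\tr\big(P_MT(e^{uP_M})\big)\le t_1+\dots+t_k .
\]
Thus $t_1+\dots+t_k\ge k=\tr T$, and $T(I)$ has a kernel of dimension at least $d-k$. By
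Lemma~\ref{le:fp}(iii), $\dim K\le k$.

\subsection{Proof of Corollary~\ref{cor:mixed}}\label{ss:mixed}

After a translation, $\El=B^{-1}\B^d$ with $B\in\GL$. Then
\[
\binom dkV\big(K[k],\El[d-k]\big)=\kappa_{d-k}\,|\det B|^{-1}\,V_k(BK).
\]
For $K=K_L$ this identity reads $|P_{L^\perp}\El|=\kappa_{d-k}|\det B|^{-1}J(B,L)$. Now apply
Theorem~\ref{th:main} to $Z=UK$, the matrix $B$, and $\psi(y)=y^p$.

\section{Proofs: Part II}

\subsection{External angles}

Let $K$ be a $d$-dimensional polytope. For a face $F$, let $L_F$ be the linear subspace parallel to it
and $N_F\subset L_F^\perp$ its normal cone. For $C\in\GL$, the external angle $\gamma_F(C)$ of $CK$ at $CF$ is
the standard Gaussian measure of the cone $C^{-\top}N_F$ in $(CL_F)^\perp$. Summing over the $k$-faces, we
have
\[
f(C)=V_k(CK)=\sum_F\gamma_F(C)\,|F|\,J(C,L_F).
\]
Part (i) of the next lemma is a known formula of Schl\"afli type; compare~\cite{Al,McM}. We include
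the short proof.

\begin{lemma}\label{le:angles}
\textup{(i)} For every $X$, $\;D_Xf(C)=\sum_F\gamma_F(C)\,|F|\,D_XJ(C,L_F)$.

\textup{(ii)} For $A\in\GL$, a $k$-face $F$, and bounded measurable $h$,
$\;\E[\gamma_F(AU)\,h(UL_F)]=\gamma_F(I)\,\E h(\xi)$.
\end{lemma}

\begin{proof}
(i) Replacing $K$ by $CK$, we may take $C=I$. We need $\sum_F|F|\,D_X\gamma_F(I)=0$. The orthogonal
projection from $(e^{tX}L_F)^\perp$ to $L_F^\perp$ is an isometry up to $O(t^2)$. So $D_X\gamma_F(I)$ is the outward
Gaussian flux of the field $-P_{L_F^\perp}X^\top x$ through the boundary of $N_F$. The facets of $N_F$ are the
cones $N_{F'}$, where $F'\supset F$ is a $(k+1)$-face. The inner unit normal of $N_F$ at $N_{F'}$ is the
outer unit normal $u_{F,F'}\in L_{F'}$ of $F'$ at $F$. Hence
\[
D_X\gamma_F(I)=(2\pi)^{-(d-k)/2}\sum_{F'\supset F}\int_{N_{F'}}
\langle X^\top x,u_{F,F'}\rangle\,e^{-\langle x,x\rangle/2}\,\dd x .
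\]
Multiply by $|F|$, sum over $F$, and use Minkowski's relation $\sum_{F\subset F'}|F|\,u_{F,F'}=0$ for each
$F'$.

(ii) Replace $U$ by $UQ$, where $Q$ is independent and uniform on $O(L_F^\perp)$, extended by the identity on
$L_F$. This does not change $UL_F$. Given $U$ and $Q$, the angle $\gamma_F(AUQ)$ is the probability that
$Q^\top(AU)^\top\zeta\in N_F$, where $\zeta$ is standard Gaussian in $(AUL_F)^\perp$. The vector $(AU)^\top\zeta$
lies in $L_F^\perp$ and is a.s.\ non-zero. So averaging over $Q$ gives $\gamma_F(I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cx}}

As in Subsection~\ref{ss:red}, it suffices to prove~\eqref{eq:fixed} for all continuous convex $\psi$. The
two random variables in~\eqref{eq:fixed} are bounded, and they have the same mean by~\eqref{eq:mean}.
It is therefore enough to treat $\psi(y)=(y-\tau)_+$ with $\tau>0$. By continuity, we may assume that $K$ is a
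$d$-dimensional polytope.

\emph{Step 1: $A$ is non-singular, and either $k=1$ or $\rank(A^\top A-I)\le1$.} For $t\in[0,1]$ put
$A_t:=((1-t)I+tA^\top A)^{1/2}$. In both cases
\[
J(A_t,L)^2=1+t\big(J(A,L)^2-1\big).
\]
Let $\tau_t:=(1+t(\tau^2-1))^{1/2}$ and $j_t(L):=J(A_t,L)/\tau_t$. For every $t$, the derivative $\partial_tj_t(L)$
has the sign of $J(A,L)-\tau$. By Lemma~\ref{le:angles}(i),
\[
\frac{f(AU)}\tau-f(I)=\int_0^1\sum_F\gamma_F(A_tU)\,|F|\,\partial_tj_t(UL_F)\,\dd t .
\]
Take positive parts and expectations, and use Lemma~\ref{le:angles}(ii):
\[
\E\Big(\frac{f(AU)}\tau-f(I)\Big)_+\le f(I)\,\E\int_0^1\big(\partial_tj_t(\xi)\big)_+\,\dd t
=f(I)\,\E\Big(\frac Y\tau-1\Big)_+ .
\]
This is the required inequality. By homogeneity it settles (a) and (c) for non-singular $A$. By
continuity it also holds for the orthogonal projection onto a hyperplane.

\emph{Step 2: $A$ is non-singular and $k=d-1$.} Here all $\gamma_F$ equal $1/2$. So $f(AU)/f(I)$ is a fixed
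convex combination of the variables $J(A,UL_F)$, each distributed as $Y$. Jensen's inequality applies.

\emph{Step 3: $A$ is singular.} We use induction on $d$. Choose a hyperplane $H$ with $A=AP_H$, and let $Q$ be
independent and uniform on $O(H)$. Since $P_HU\eqdistr QP_HU$,
\[
V_k(AUK)\eqdistr V_k\big(AQ\,(P_HUK)\big).
\]
The restriction of $A$ to $H$ has the same non-zero singular values as $A$. So the assertion holds for
it in dimension $d-1$: by induction if $k<d-1$, and trivially if $k=d-1$. Let $Y'$ and $Y''$ be
independent, distributed as the factors associated with $A|_H$ and $P_H$. The induction hypothesis and
Step~1 give, for convex $\psi$,
\[
\E\psi\big(V_k(AUK)\big)\le\E\psi\big(Y'\,V_k(P_HUK)\big)\le\E\psi\big(Y'Y''\,V_k(K)\big).
\]
For $K=K_L$ the three arguments of $\psi$ have the same distribution. Hence $Y'Y''\eqdistr Y$, and the
proof is complete.

\subsection{Proof of Theorem~\ref{th:proj}}

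We must show that $f_p(I)\le f_q(I)$. By continuity in the exponents, assume that $p,q\ne0$. Replacing $K$ by
$K+\varepsilon\B^d$ and letting $\varepsilon\downarrow0$, assume also that $\dim K=d$. Put $\theta:=\log(f_p/f_q)$, so that
$\nabla\theta=T_p-T_q$. By Lemma~\ref{le:fp}(i) and (ii),
\[
\Delta\theta=(p-q)\big(k-\|T_p\|^2\big)-q\tr\big((T_p+T_q)\nabla\theta\big)\ge-2|q|\sqrt k\,\|\nabla\theta\|.
\]
By Lemma~\ref{le:fp}(iv), $\theta$ is bounded and tends to zero as $s_{k+1}/s_k\to0$. So $\theta\le0$ by
Lemma~\ref{le:max}(i), which proves~\eqref{eq:proj}.

If $\dim K=k$, then $f_p(I)=|K|$ for all $p$. Conversely, suppose that equality holds
in~\eqref{eq:proj}. The function $p\mapsto f_p(I)$ is non-increasing and real analytic on $(-1,\infty)$,
so it is then constant. Letting $p\to\infty$, and noting that $c_p\to1$, we find $M\in G_{d,k}$ with
$|P_MK|=V_k(K)$. The non-decreasing function $t\mapsto f(P_M+tP_{M^\perp})$ takes equal values at $0$ and
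$1$. Its derivative at $1$, which is $\tr(P_{M^\perp}T(I))$, is therefore zero. Since $T(I)\ge0$, it follows that
$M^\perp\subset\ker T(I)$. By Lemma~\ref{le:fp}(iii), $\dim K=k$.

\end{document}
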